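\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{On the optimal choice of Fourier samples in compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
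\maketitle

\begin{abstract}
We study which Fourier coefficients should be measured when images from an arbitrary distribution are recovered by total variation minimization. We analyse a rule with no parameters: reconstruct a training image, add each frequency to the mask with probability essentially equal to the squared error at that frequency, and repeat. Suppose that some variable density scheme with $m$ samples certifies a mean squared error $\delta^2$ with stability constant $K\ge1$. We prove that the rule attains the error $(1+\epsilon)\delta^2$ with $O(K^2m/\epsilon)$ samples. There is no logarithmic loss and no assumption on the structure of the images. The result holds for every regularizer, and in this generality the factor $K^2$ is optimal. We also show that there is always a sampling density which is proportional to the power spectrum of its own reconstruction error, and that every such density is near-optimal. Finally, a multiplicative rule comes within a factor $O(\log^2 n)$ of every $\ell^1$-stable mask, random or not, where $n$ is the number of pixels.
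\end{abstract}

\section{Introduction}

Since the work of Cand\`es, Romberg and Tao \cite{CRT}, many theorems have shown that total variation minimization recovers an image from few Fourier coefficients. This paper is about the question that these theorems leave open: given the kind of images that one expects to see, which coefficients should be measured? We begin with some notation and one such theorem.

Let $N\geq2$, $n=N^d$ and $\Lambda=\{-\lceil N/2\rceil+1,\dots,\lfloor N/2\rfloor\}^d$. For $z\in\bbC^n$, indexed by $u\in\mathbb Z_N^d$, let
\[
\nm{z}_r^r=\frac1n\sum_u\abs{z_u}^r,\qquad \hat z_k=\frac1n\sum_u z_ue^{-2\pi i k\cdot u/N}\quad(k\in\Lambda).
\]
Then $\abs{\hat z_k}\le\nm{z}_1\le\nm{z}_2$ and $\nm{z}_2^2=\sum_k\abs{\hat z_k}^2$. Let $D_j$ be $N$ times the periodic forward difference in direction $j$, let $\abs{Dz}=(\sum_j\abs{D_jz}^2)^{1/2}$ pointwise, and let $\nm{z}_{TV}=\nm{\,\abs{Dz}\,}_1$. The distance from gradient sparsity is $\sigma_s(z)=\min_{\abs\Delta=s}\nm{\,\abs{Dz}\one_{\Delta^c}}_1$. A \emph{mask} is a subset of $\Lambda$, and $a\lesssim b$ means $a\le Cb$ for a numerical constant $C$.

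\begin{theorem}[{\cite[Section 2.1]{Poon}}, noiseless case]\label{thm:poon}
Let $d=2$, let $N$ be a power of two, let $x$ be a real image and let $m\gtrsim s\log(N)(1+\log\epsilon^{-1})$. Let $\Omega$ consist of $m$ frequencies drawn uniformly and $m$ frequencies drawn independently with probabilities proportional to $\max\{1,\abs k^2\}^{-1}$. With probability exceeding $1-\epsilon$, every minimizer $z$ of $\nm{z}_{TV}$ subject to $\hat z=\hat x$ on $\Omega$ satisfies $\nm{z-x}_2\lesssim\mathcal L\,\sigma_s(x)/\sqrt s$, where $\mathcal L$ is a product of logarithmic factors.
\end{theorem}

The density in Theorem \ref{thm:poon} is the same for all images, and it can be far from the best one. In an experiment in \cite{Poon}, a density tuned by hand lowers the relative error on a test chart from $0.094$ to $0.027$ with the same number of samples. That paper ends by suggesting that there is a general theory in which the sampling pattern is optimized for the structure of the signal. Such a theory has to answer two questions.
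\begin{enumerate}
\item For a given distribution of images, what distinguishes a near-optimal sampling density, and can one be computed?
\item Can one also compete with patterns whose samples are not independent, such as multilevel, jittered or deterministic ones?
\end{enumerate}

The obstacle is that we have no formula for the number of samples that a general class of images requires. We answer both questions without estimating this number. Instead, we let the reconstruction errors choose the samples, and we compare the outcome directly with the unknown best scheme through a coupling. The comparison is with \emph{stable} schemes, and we prove that this restriction cannot be dropped in general.

\subsection*{Related results and overview}

Existing theory chooses the density by minimizing a sufficient condition for recovery. This is done with coherences in \cite{Puy,KW,ADX}, with structured sparsity in \cite{AHPR,BBW,Ruetz}, and with Christoffel functions of nonlinear models in \cite{CS4ML}. The resulting density is optimal for the bound in question. It need not be close to the best density for the images at hand, and near-optimality for nonlinear models is raised as an open question in \cite{Adcock}.

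In magnetic resonance imaging, patterns are usually learned from training images \cite{RB,Gozcu,LOUPE,BASS}. The idea of putting samples where the training error is large appears in \cite{RB,BASS}, which are the closest predecessors of our rules. For nonlinear reconstruction, we know of no earlier theorem which bounds the size of an efficiently learned pattern in terms of the best one.

Sampling in proportion to a residual is well established in low rank approximation \cite{DRVW,RPC} and in online facility location \cite{Meyerson}. For linear regression, optimal designs are characterized by their own prediction variance through the equivalence theorem of Kiefer and Wolfowitz \cite{KiW}. Theorem \ref{thm:balanced} is a statement in this spirit for nonlinear recovery.

Our proofs borrow four ideas. Lemma \ref{lem:coupling} is a weighted coupling form of the random assignment bound of Frankston, Kahn, Narayanan and Park \cite{FKNP}, and we prove it by the resampling method of \cite{MNSZ}. The multiplicative rule follows the reweighting method of \cite{Clarkson,BG}. Lemma \ref{lem:lower} is the entropic descent argument of Burstein, Iosevich and Krause \cite{BIK}, written for a nonuniform density. The lower bound hides a random set from an oracle, as in \cite{SF}.

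Section \ref{sec:main} states the results, of which Theorem \ref{thm:main} is the principal one. Section \ref{sec:explain} explains what they give for total variation, and Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

\subsection{Sampling schemes and their certified error}

Let $\mu$ be any probability distribution on the set of images $\cC=[0,1]^n$. A \emph{density} is a vector $p\in[0,1]^\Lambda$, and $\abs p=\sum_kp_k$. We write $\Omega\sim p$ if $\Omega$ contains each $k$ independently with probability $p_k$. For $\Omega\subset\{k:p_k>0\}$, the density compensated data norm is
\[
\nm{y}_{\Omega,p}^2=\sum_{k\in\Omega}\abs{y_k}^2/p_k .
\]
Given data $y$ with $\nm{y-\hat x}_{\Omega,p}\le\eta$, we reconstruct $x\in\cC$ by solving
\begin{equation}\label{eq:tv}
\min_{z\in\cC}\nm{z}_{TV}\quad\text{subject to}\quad\nm{\hat z-y}_{\Omega,p}\le\eta .
\end{equation}
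We fix a measurable choice of minimizer, which for $\eta=0$ depends only on $\Omega$ and the data. The error $h=z-x$ satisfies
\begin{equation}\label{eq:constraints}
h\in H_x:=\{h: x+h\in\cC,\ \nm{x+h}_{TV}\le\nm{x}_{TV}\},\qquad\nm{\hat h}_{\Omega,p}\le2\eta .
\end{equation}

\begin{remark}\label{rem:general}
We use only three facts: the error lies in $H_x$, it satisfies $\nm{\hat h}_{\Omega,p}\le2\eta$, and $0\in H_x\subset\{\nm{h}_2\le1\}$. The upper bounds below therefore hold for any regularizer, and for any other reconstruction method, together with any sets $H_x$ for which these facts hold and the suprema below are measurable.
\end{remark}

\begin{definition}
A \emph{sampling scheme} is a random mask $\Omega$ together with a density $p$ such that
\begin{equation}\label{eq:spread}
\Pb(S\subset\Omega)\le\prod_{k\in S}p_k\qquad\text{for all }S\subset\Lambda .
\end{equation}
Its \emph{budget} is $\E\abs\Omega$. Its \emph{certified error} with \emph{stability constant} $K>0$ is
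\[
\cE_K(\Omega,p)=\E\sup_{h\in H_x}\left(\nm{h}_2^2-K^2\nm{\hat h}_{\Omega,p}^2\right),
\]
where $x\sim\mu$ is independent of $\Omega$. When $\Omega\sim p$ we write $\cE_K(p)$.
\end{definition}

Condition \eqref{eq:spread} holds for $\Omega\sim p$, and for $m$ independent draws from a distribution $\pi$ with $p=\min\{1,m\pi\}$. With $p_k=\Pb(k\in\Omega)$, it holds whenever the samples are negatively correlated, as in uniform sampling without replacement and in multilevel, jittered and determinantal sampling. It is preserved by independent unions, on adding the densities and truncating at $1$. In particular, it covers the scheme of Theorem \ref{thm:poon}.

By \eqref{eq:constraints}, a scheme recovers images with
\begin{equation}\label{eq:certified}
\E\nm{h}_2^2\le\cE_K(\Omega,p)+4K^2\eta^2 .
\end{equation}
This is the usual form of a stable and robust recovery guarantee. Our aim is to match it for the best scheme, knowing neither that scheme nor $\mu$.

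\subsection{Near-optimal masks}

\noindent\textbf{Rule A.} Start with $S_1=\emptyset$. At step $t$, draw a new image $x_t\sim\mu$, reconstruct it from exact data on $S_t$, and let $h_t$ be the error. Form $S_{t+1}$ by adding each frequency $k$ to $S_t$ independently with probability $1-\exp(-\abs{\hat h_{t,k}}^2)$.

\begin{theorem}\label{thm:main}
For every $\mu$, every $T\ge1$, every $K>0$ and every sampling scheme $(\Omega,p)$ with budget $m$, Rule A satisfies
\[
\E\abs{S_{T+1}}\ \le\ \E\sum_{t=1}^T\nm{h_t}_2^2\ \le\ T\,\cE_K(\Omega,p)+(12K^2+1)\,m .
\]
\end{theorem}

Let $\cR(S)$ be the mean squared error when a new image $x\sim\mu$ is reconstructed from exact data on $S$. Since $\E\nm{h_t}_2^2=\E\cR(S_t)$ and the masks increase with $t$, we obtain the following.

\begin{corollary}\label{cor:main}
Suppose that some sampling scheme with budget $m>0$ has $\cE_K(\Omega,p)\le\delta^2$, where $0<\delta\le1$. Let $\epsilon>0$, let $T=\lceil(12K^2+1)m/(\epsilon\delta^2)\rceil$ and let $\tau$ be uniform on $\{1,\dots,T\}$. Then
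\[
\E\,\cR(S_\tau)\le(1+\epsilon)\delta^2,\qquad \E\abs{S_\tau}\le(1+\epsilon^{-1})(12K^2+1)\,m+1 .
\]
\end{corollary}

\begin{remark}
Each step costs one reconstruction and one Fourier transform. Neither the number of steps nor the loss in the number of samples involves $n$. Moreover, the rule does not depend on the scheme with which it is compared, so it inherits every bound of the form \eqref{eq:certified} at once.
\end{remark}

\subsection{The optimal density}

For a density $q$, reconstruct $x\sim\mu$ from exact data on $\Omega\sim q$, and let $h$ be the error. Let $e_k(q)=\E\abs{\hat h_k}^2$ be its power spectrum, and let $\cR(q)=\sum_ke_k(q)$ be the mean squared error. The next result says that one should sample in proportion to this spectrum.

\begin{theorem}\label{thm:balanced}
For every $M>0$ there is a density $q$ with $\abs q\le M$ and
\begin{equation}\label{eq:balanced}
M\,e_k(q)=\cR(q)\,q_k\qquad\text{for all }k\in\Lambda .
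\end{equation}
Every solution of \eqref{eq:balanced} satisfies, for all densities $p$ and all $K>0$,
\[
\left(1-\frac{K^2\abs p}{M}\right)\cR(q)\le\cE_K(p).
\]
\end{theorem}

Thus \eqref{eq:balanced} has no bad solutions. The error of each one is at most twice the best certified error of any density with budget $M/(2K^2)$. A near-optimal density can also be learned in the presence of noise, and without ever sampling an image fully.

\medskip
\noindent\textbf{Rule B.} Fix $\alpha\in(0,1]$ and start with $q^1=0$. At step $t$, draw $x_t\sim\mu$ and $\Omega_t\sim q^t$. Solve \eqref{eq:tv} with the density $q^t$ from data with any noise of level $\eta$, and let $h_t$ be the error. Draw a set $V_t$ which contains each frequency independently with probability $\alpha$. Put $q^{t+1}_k=\min\{1,q_k^t+\abs{\hat h_{t,k}}^2\}$ for $k\in V_t$, and $q_k^{t+1}=q_k^t$ otherwise.

\begin{theorem}\label{thm:density}
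For every $\mu$, every $T\ge1$, every $K>0$ and every density $p$, Rule B satisfies
\[
\frac1\alpha\,\E\abs{q^{T+1}}\ \le\ \E\sum_{t=1}^T\nm{h_t}_2^2\ \le\ T\left(\cE_K(p)+4K^2\eta^2\right)+\frac{(K^2+1)\abs p}{\alpha}.
\]
\end{theorem}

\begin{remark}
The factor multiplying $T$ is exactly the guarantee \eqref{eq:certified} of $p$. Suppose that it is at most $\delta^2\le1$, let $m=\abs p$, and take $T=\lceil(K^2+1)m/(\alpha\epsilon\delta^2)\rceil$. At a uniformly random step, the expected squared error is at most $(1+\epsilon)\delta^2$ and the expected budget is at most $(1+\epsilon^{-1})(K^2+1)m+1$. The update needs the exact coefficients of $x_t$ only on $V_t$. With $\alpha=m/n$, this costs $m$ further samples per image on average.
\end{remark}

\subsection{Comparison with arbitrary masks}

A deterministic mask $\Omega$ is a sampling scheme with $p=\one_\Omega$, but its stability constant is then typically large. Indeed, if $g$ has $s$ nonzero entries of equal size, then $m$ frequencies carry on average only the fraction $m/n$ of $\nm{g}_2^2$. This energy equals $(m/s)\nm{g}_1^2$, however, so the natural scale for a mask without density compensation is the $\ell^1$ norm.

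Let $B$ be a convolution operator on $\bbC^n$, scaled so that $\nm{Bh}_1\le1$ on every $H_x$. The identity gives the mean absolute error. For $d=2$, a multiple of $D_1+iD_2$ gives the total variation of the error. For a mask $\Omega$, let
\[
\cF_K(\Omega)=\E\sup_{h\in H_x}\Big(\nm{Bh}_1^2-K^2\sum_{k\in\Omega}\abs{\widehat{Bh}_k}^2\Big).
\]

\noindent\textbf{Rule C.} Fix $M>0$ and let $\pi^1$ be the uniform distribution on $\Lambda$. At step $t$, draw $x_t\sim\mu$ and $\Omega_t\sim\min\{1,M\pi^t\}$, so that $\E\abs{\Omega_t}\le M$. Reconstruct from exact data, let $h_t$ be the error, and let $\pi_k^{t+1}$ be proportional to $\pi_k^t(1+\abs{\widehat{Bh}_{t,k}}^2)$.

\begin{theorem}\label{thm:masks}
There is a numerical constant $C$ with the following property. Let $\Omega$ be any mask with $m$ elements, let $K>0$, let $\epsilon\in(0,1)$ and let $M\ge C\epsilon^{-1}K^2m\log^2n$. Then for every $\mu$ and $T$, Rule C satisfies
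\[
(1-\epsilon)\,\E\sum_{t=1}^T\nm{Bh_t}_1^2\le T\left(\cF_K(\Omega)+n^{-9}\right)+2K^2m\log n .
\]
\end{theorem}

\subsection{Optimality of the factor $K^2$}

In the generality of Remark \ref{rem:general}, no method that learns from reconstructions improves on the factor $K^2$ in Corollary \ref{cor:main}, unless it uses exponentially many of them.

\begin{theorem}\label{thm:sharp}
Let $m\in\mathbb N$ and $K\ge4$ with $K^2m\le4n$. There are a distribution $\mu$ and a finite family of convex regularizers on $\bbC^n$, each satisfying the conditions of Remark \ref{rem:general}, with the following properties.
\begin{itemize}
\item[(i)] For each regularizer there is a density $p$ with $\abs p=m$ and $\cE_K(p)=0$.
\item[(ii)] Consider any randomized procedure which outputs a mask, and which accesses the regularizer only through $T$ reconstructions of training images from exact data on masks of its choice. For some regularizer in the family, with probability at least $1-(T+1)e^{-m/8}$, the output $S$ has $\abs S>K^2m/20$ or $\cR(S)\ge3/4$.
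\end{itemize}
\end{theorem}

\section{Explanation of the results}\label{sec:explain}

\subsection{The stability constant for total variation}

The results are strongest when $K$ is a numerical constant. This is the case for the standard guarantee for total variation. The following statement is of the type proved in \cite{KW,ADX}, and we include it only to calibrate the definitions.

\begin{proposition}\label{prop:tv}
There are numerical constants $C$ and $K_0$ such that the following holds for $d=2$ and $1\le s\le n$. The density given by $p_0=1$ and $p_k=\min\{1,Cs\log^2(n)/\abs k^2\}$ has $\abs p\lesssim s\log^3n$ and
\[
\cE_{K_0}(p)\le\E\,\sigma_s(x)^2/s+n^{-10}.
\]
\end{proposition}

Rule A therefore attains this error, up to a constant, with $O(s\log^3n)$ samples, although it is never told to prefer low frequencies. If the position, orientation or regularity of the edges allows another scheme to certify the same error with fewer samples and the same $K_0$, then the bound for Rule A drops in proportion.

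\subsection{Other errors and other measurements}\label{sec:losses}

The proof of Theorem \ref{thm:main} applies unchanged to any loss $\ell(h)\in[0,1]$ and any scores $a_k(h)\ge0$ such that $\sum_ka_k(h)\le\ell(h)$ and $a_k(h)=0$ whenever $\hat h_k=0$. One replaces $\nm{h}_2^2$ by $\ell(h)$ and $\abs{\hat h_k}^2$ by $a_k(h)$ in the rule, in the theorem and in the definition of $\cE_K$. This covers Sobolev norms. It also covers exact recovery, with $\ell(h)=\one_{h\ne0}$. Likewise, $\Lambda$ may index any orthonormal basis, or the lines of a Cartesian acquisition, with $a_k(h)$ the energy of $\hat h$ on line $k$.

\subsection{The gain from structure can be very large}

Let $d=2$ and let $\mu$ be carried by images which depend only on $u_1$ and have at most $s$ jumps. Choose the minimizer of least $\ell^2$ norm. By uniqueness and invariance under shifts in $u_2$, it depends only on $u_1$, so we may restrict $H_x$ to such errors. Then $g=D_1h$ has its spectrum on the axis $k_2=0$, and \eqref{eq:cone} below gives $\nm{g}_1\le2\sqrt{s/N}\,\nm{g}_2$.

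Take $\ell(h)=\one_{h\neq0}$ and $a_k(h)=\abs{\hat g_k}^2/\nm{g}_2^2$, with $a(h)=\one_{\{0\}}$ if $h$ is a nonzero constant. Let $C_0$ be the constant of Lemma \ref{lem:lower}. Let $p_0=1$, let $p_k=\min\{1,8C_0s\log^2(n)/N\}$ on the rest of the axis, and let $p_k=0$ elsewhere. That lemma gives $\cE_K(p)\le n^{-10}$ with $K^2=2C_0$. Hence, over the first $n^{10}$ steps, the expected size of the mask and the expected number of inexact reconstructions are both $O(s\log^2N)$.

In contrast, a density which is a nonincreasing function of $\abs k$ needs a budget of order $N$, even for $s=2$. Take $x=\frac12+\frac14\one_{u_1=0}$, and filter it in $u_1$ by a de la Vall\'ee Poussin multiplier equal to $1$ for $\abs{k_1}\le cN$. The stripe becomes a bump whose height and variation are $O(c)$ times those of the stripe. For a small constant $c$ and large $N$, the result lies in $\cC$ and has smaller total variation than $x$. So exact recovery requires a frequency $(k_1,0)$ with $\abs{k_1}>cN$. If it occurs with probability $1/2$, then one such frequency has $p_k\ge1/(2N)$. By monotonicity, so does every frequency in the disc of radius $cN$, and $\abs p\gtrsim N$.

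\subsection{Comparison with arbitrary reconstruction methods}

Suppose that $\mu$ is carried by a compact class $\cX\subset\cC$, and that we reconstruct by choosing any element of $\cX$ which fits the data. Then we may take $H_x=\cX-x$. In this case our benchmarks are forced by the performance of \emph{any} method, by the null space argument of \cite{CDD}.

First, suppose that with probability $1-\epsilon$ over $\Omega$, some method has squared error at most $\delta^2+K^2\nm{y-\hat x}_{\Omega,p}^2$ for all $x\in\cX$ and all data $y$. Apply this to both $x$ and $x+h$, with $y=\hat x+\hat h/2$. We obtain $\nm{h}_2^2\le4\delta^2+K^2\nm{\hat h}^2_{\Omega,p}$ on $H_x$, so $\cE_K(\Omega,p)\le4\delta^2+\epsilon$.

For Theorem \ref{thm:masks}, with $B$ the identity, no assumption about noise is needed. Suppose that some method, given exact data of any $x'\in\bbC^n$ on a mask $\Omega$, returns $z$ with $\nm{z-x}_1\le\delta+K\nm{x'-x}_1$ for all $x\in\cX$. Let $P$ be the projection onto the frequencies in $\Omega$. The images $x+Ph$ and $x+h$ have the same data, so $\nm{h}_1\le2\delta+K\nm{Ph}_1\le2\delta+K\nm{Ph}_2$. Hence $\cF_{\sqrt2K}(\Omega)\le8\delta^2$.

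\section{Proofs}\label{sec:proofs}

Fix $K$ and $p$. For a mask $\Omega\subset\{k:p_k>0\}$, let
\[
\Gamma(x,\Omega)=\sup_{h\in H_x}\left(\nm{h}_2^2-K^2\nm{\hat h}_{\Omega,p}^2\right)\in[0,1].
\]
Every $h\in H_x$ satisfies
\begin{equation}\label{eq:basic}
\nm{h}_2^2\le\Gamma(x,\Omega)+\sum_{k\in\Omega}\min\left\{1,K^2\abs{\hat h_k}^2/p_k\right\}.
\end{equation}
Indeed, if some term of the sum equals $1$, this follows from $\nm{h}_2\le1$. Otherwise it follows from the definition of $\Gamma$.

The strategy is to use \eqref{eq:basic} to charge our errors to the frequencies of the competing mask $\Omega$. Under Rule A, a frequency stops being charged once its accumulated error reaches a random threshold. A typical threshold has size $1$, which would give the useless total charge $K^2/p_k$. However, $\Omega$ appears only in the analysis, so we may couple it with the thresholds as we please. We shall arrange that the frequencies of $\Omega$ have thresholds of size $O(p_k)$ on average.

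\subsection{Coupling a sampling scheme with independent thresholds}

Call a random set \emph{$p$-spread} if it satisfies \eqref{eq:spread}, and write $p^S=\prod_{k\in S}p_k$. Let $\Lambda_0=\{k:0<p_k\le1/8\}$. In this subsection, let $q_k=4p_k$ on $\Lambda_0$ and $q_k=0$ elsewhere.

\begin{lemma}\label{lem:halving}
Let $R$ be a $p$-spread subset of $\Lambda_0$, let $V\sim q$ be independent of $R$, and let $Y=R\cup V$. Given $(R,V)$, draw $R'$ from the conditional law of $R$ given $Y$. Then $R'\setminus V\subset R\cap R'$ and $\E\abs{R\cap R'}\le\frac12\E\abs R$.
\end{lemma}

\begin{proof}
The inclusion holds because $R'\subset Y$. Let $\nu$ be the law of $R$ and put $Z(y)=\sum_{S\subset y}\nu(S)/q^S$. For $S,y\subset\Lambda_0$ we have $\Pb(Y=y\mid R=S)=\one_{S\subset y}\,\Pb(V=y)/q^S$. Therefore
\[
\Pb(Y=y)=Z(y)\,\Pb(V=y),\qquad \Pb(R'=S\mid R,V)=\frac{\one_{S\subset Y}\,\nu(S)}{q^S\,Z(Y)} .
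\]
By the first identity, $\E\log Z(Y)$ is the relative entropy of $Y$ with respect to $V$, so it is nonnegative. By the second identity and $\Pb(S\subset Y\mid R)=q^{S\setminus R}$,
\[
\E\left[Z(Y)\,4^{\abs{R\cap R'}}\,\middle|\,R\right]
=\sum_S\nu(S)\frac{4^{\abs{S\cap R}}}{q^{S\cap R}}
=\sum_S\frac{\nu(S)}{p^{S\cap R}}
\le\sum_{A\subset R}\frac{\nu\{S:S\supset A\}}{p^A}\le2^{\abs R}.
\]
Take logarithms, apply Jensen's inequality and average over $R$. This gives
\[
\E\log Z(Y)+\log(4)\,\E\abs{R\cap R'}\le\log(2)\,\E\abs R .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coupling}
Let $(\Omega,p)$ be a sampling scheme and let $\epsilon>0$. There is a coupling of $\Omega$ with a family $(\xi_k)_{k\in\Lambda}$ of independent exponential variables of mean $1$ such that
\[
\E\sum_{k\in\Omega}\xi_k/p_k\le12\,\E\abs\Omega+\epsilon .
\]
\end{lemma}

\begin{proof}
Let $V_1,V_2,\dots$ be independent sets with $V_i\sim q$. For a given coupling of these sets with $\Omega$, let $R_i=(\Omega\cap\Lambda_0)\setminus(V_1\cup\dots\cup V_i)$.

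\textbf{Step I.} We show that for every $j\ge0$ there is a coupling of $\Omega$ with $(V_1,\dots,V_j)$ such that
\begin{itemize}
\item[(a)] $\E\abs{R_i}\le2^{-i}\,\E\abs{\Omega\cap\Lambda_0}$ for all $i\le j$;
\item[(b)] conditionally on $(V_1,\dots,V_j)$, the set $R_j$ is $p$-spread.
\end{itemize}
For $j=0$ this is \eqref{eq:spread}. Given the coupling for $j$, draw $V_{j+1}$ independently. Then use fresh randomness to draw $\Omega'$ from the conditional law of $\Omega$ given $(V_1,\dots,V_j,R_j\cup V_{j+1})$. Define $R'_i$ from $\Omega'$ in the same way as $R_i$ from $\Omega$.

The tuple $(\Omega',V_1,\dots,V_j)$ has the same law as $(\Omega,V_1,\dots,V_j)$. So $\Omega'$ has the law of $\Omega$ and satisfies (a) for $i\le j$. By (b), we may apply Lemma \ref{lem:halving} conditionally on $(V_1,\dots,V_j)$. It gives $R'_{j+1}\subset R_j$ and $\E\abs{R'_{j+1}}\le\frac12\E\abs{R_j}$, which proves (a) for $i=j+1$. Since $V_{j+1}$ is independent of $(R_j,V_1,\dots,V_j)$, the set $R_j$ is still $p$-spread given $(V_1,\dots,V_{j+1})$. The same then holds for its subset $R'_{j+1}$. Replacing $\Omega$ by $\Omega'$ completes the induction.

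\textbf{Step II.} Take the coupling of Step I for a large $j$, and draw the sets $V_i$ with $i>j$ independently. For $k\in\Lambda_0$ let $G_k=\min\{i:k\in V_i\}$. These variables are independent, and $\Pb(G_k>i)=e^{-i\theta_k}$ with $\theta_k=-\log(1-q_k)$. This is also the law of $\lceil\xi/\theta_k\rceil$ for an exponential variable $\xi$. We can therefore construct independent exponential variables with $\lceil\xi_k/\theta_k\rceil=G_k$. Since $q_k\le1/2$, we have $\theta_k\le2\log(2)q_k\le6p_k$. Hence
\[
\E\sum_{k\in\Omega\cap\Lambda_0}\frac{\xi_k}{p_k}\le6\,\E\sum_{k\in\Omega\cap\Lambda_0}G_k=6\sum_{i\ge0}\E\abs{R_i}
\le12\,\E\abs{\Omega\cap\Lambda_0}+6\sum_{i>j}\sum_{k\in\Lambda_0}(1-q_k)^i .
\]
The last term is at most $\epsilon$ if $j$ is large. For $k\notin\Lambda_0$, take $\xi_k$ independent of everything else. If $p_k>1/8$, its contribution is at most $8\,\Pb(k\in\Omega)$. If $p_k=0$, then $k\notin\Omega$ almost surely.
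\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $a_{t,k}=\abs{\hat h_{t,k}}^2$. The first inequality follows from $1-e^{-a}\le a$ and $\sum_ka_{t,k}=\nm{h_t}_2^2$.

For the second, take $(\Omega,\xi)$ from Lemma \ref{lem:coupling}, and draw the images $x_t$ independently of this pair. Define the masks recursively by
\[
S_t=\Big\{k:\sum_{r<t}a_{r,k}\ge\xi_k\Big\}.
\]
The exponential distribution has no memory. So, given the images and the masks up to step $t$, the remaining thresholds $\xi_k-\sum_{r<t}a_{r,k}$ for $k\notin S_t$ are independent exponential variables of mean $1$. This process therefore has the law of Rule A.

Fix $k\in\Omega$. The values $a_{t,k}$ before the step at which the threshold is reached sum to at most $\xi_k$. After that step, $k$ is sampled and $a_{t,k}=0$. Bounding the term of that one step by $1$, we get
\[
\sum_{t=1}^T\min\{1,K^2a_{t,k}/p_k\}\le K^2\xi_k/p_k+1 .
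\]
This also holds if the threshold is never reached. Summing \eqref{eq:basic} over $t$ gives, for almost every outcome,
\[
\sum_{t=1}^T\nm{h_t}_2^2\le\sum_{t=1}^T\Gamma(x_t,\Omega)+K^2\sum_{k\in\Omega}\frac{\xi_k}{p_k}+\abs\Omega .
\]
As $x_t$ is independent of $\Omega$, we have $\E\Gamma(x_t,\Omega)=\cE_K(\Omega,p)$. So the right hand side has expectation at most $T\cE_K(\Omega,p)+(12K^2+1)m+K^2\epsilon$. The law of the left hand side does not depend on $\epsilon$, and we let $\epsilon\to0$. \qed

\subsection{Proofs of Theorem \ref{thm:balanced} and Theorem \ref{thm:density}}

Both results rest on a comparison between two arbitrary densities.

\begin{lemma}\label{lem:compare}
Let $p$ and $q$ be densities, and let $x\sim\mu$ and $\Omega\sim q$ be independent. Let $h\in H_x$ depend in any way on $x$, on $\Omega$ and on further randomness. Then
\[
\E\nm{h}_2^2\le\cE_K(p)+K^2\,\E\nm{\hat h}_{\Omega,q}^2+\sum_{k:\,q_k<p_k}\E\min\{p_k,K^2\abs{\hat h_k}^2\}.
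\]
\end{lemma}

\begin{proof}
Construct a mask $\Omega^*$ from $\Omega$ using fresh independent coins. Keep each $k\in\Omega$ with probability $\min\{1,p_k/q_k\}$. Add each $k\notin\Omega$ for which $q_k<p_k$ with probability $(p_k-q_k)/(1-q_k)$, which is at most $p_k$. Then $\Omega^*\sim p$ and $\Omega^*$ is independent of $x$, so $\E\Gamma(x,\Omega^*)=\cE_K(p)$.

Apply \eqref{eq:basic} with $\Omega^*$, and average the sum over the coins with $(x,\Omega,h)$ fixed. A frequency $k\in\Omega$ contributes at most $K^2\abs{\hat h_k}^2/q_k$. A frequency $k\notin\Omega$ contributes nothing unless $q_k<p_k$, and then it contributes at most $p_k\min\{1,K^2\abs{\hat h_k}^2/p_k\}$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Let $Q$ be the compact convex set of densities with $\abs q\le M$. With exact data, the error depends only on $x$ and $\Omega$, so each $e_k(q)$ is a polynomial in $q$. If $\cR(q)=0$ for some $q\in Q$, then this $q$ solves \eqref{eq:balanced}. Otherwise,
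\[
q\mapsto\big(\min\{1,Me_k(q)/\cR(q)\}\big)_{k\in\Lambda}
\]
is a continuous map of $Q$ into itself, and it has a fixed point by Brouwer's theorem. At a fixed point $q_k=1$ is impossible, because it would give $e_k(q)=0$ and hence $q_k=0$. So the truncation is inactive and \eqref{eq:balanced} holds.

Now let $q$ be any solution. The error has $\hat h=0$ on $\Omega$, so Lemma \ref{lem:compare} gives
\[
\cR(q)\le\cE_K(p)+K^2\sum_{k:\,q_k<p_k}e_k(q)=\cE_K(p)+\frac{K^2\cR(q)}M\sum_{k:\,q_k<p_k}q_k\le\cE_K(p)+\frac{K^2\abs p}{M}\cR(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Write $a_{t,k}=\abs{\hat h_{t,k}}^2$. The set $V_t$ is independent of $(q^t,h_t)$, which gives the first inequality. Let $c_{t,k}=\one_{q_k^t<p_k}\min\{p_k,K^2a_{t,k}\}$. We apply Lemma \ref{lem:compare} conditionally on the first $t-1$ steps and use \eqref{eq:constraints}, to obtain
\[
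\E\nm{h_t}_2^2\le\cE_K(p)+4K^2\eta^2+\sum_k\E c_{t,k}
=\cE_K(p)+4K^2\eta^2+\frac1\alpha\sum_k\E\left[\one_{k\in V_t}c_{t,k}\right].
\]
Fix $k$, and consider the steps $t\le T$ with $k\in V_t$ and $q_k^t<p_k$. At the last of them, $q_k^t$ is the sum of the values $a_{r,k}$ over the earlier ones, so this sum is less than $p_k$. The last step itself has $c_{t,k}\le p_k$. Thus $\sum_t\one_{k\in V_t}c_{t,k}\le(K^2+1)p_k$. Summing over $t$ and $k$ completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:masks} and Proposition \ref{prop:tv}}

We need a lower restricted isometry estimate for an arbitrary density. The method is that of \cite{BIK}, where uniform sampling is treated.

\begin{lemma}\label{lem:lower}
There is a numerical constant $C_0\ge3$ such that the following holds for every density $q$ and $\Omega\sim q$. With probability at least $1-n^{-10}$, all $g\in\bbC^n$ satisfy
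\[
\sum_kq_k\abs{\hat g_k}^2\le C_0\sum_{k\in\Omega}\abs{\hat g_k}^2+C_0\log^2(n)\,\nm{g}_1^2 .
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that $\nm{g}_1=1/2$. Let $J=\lceil\log_2n\rceil$ and $\lambda_j=2^{-j}$.

\textbf{Step I.} We give short descriptions of the level sets of $\hat g$. Consider the $4n$ vectors $v=(i^le^{-2\pi ik\cdot u/N})_{k\in\Lambda}$, where $0\le l\le3$ and $u\in\mathbb Z_N^d$. For a probability distribution $P$ on them, let $f^P=\sum_vP(v)v$. Splitting $g$ into real and imaginary parts shows that $\hat g=f^{P^*}$ for some $P^*$.

Start from the uniform distribution $P$, and go through the levels $j=1,\dots,J$ in order. At level $j$, repeat the following correction as long as some $k$ has $\abs{\hat g_k-f_k^P}>2\lambda_j$. Choose $\omega\in\{\pm1,\pm i\}$ with $\operatorname{Re}\omega(\hat g_k-f^P_k)>\lambda_j$, multiply each $P(v)$ by $\exp(\lambda_j\operatorname{Re}\omega v_k)$, and normalize. By Hoeffding's lemma, this changes the relative entropy $\mathrm{KL}(P^*\|P)$ by at most
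\[
-\lambda_j\operatorname{Re}\omega(\hat g_k-f_k^P)+\lambda_j^2/2\le-\lambda_j^2/2 .
\]
The relative entropy is nonnegative and is initially at most $\log(4n)$. So the numbers $r_j$ of corrections at level $j$ satisfy $\sum_j\lambda_j^2r_j\le2\log(4n)$. With $L_j=r_1+\dots+r_j$, summing a geometric series gives
\begin{equation}\label{eq:budget}
\sum_j\lambda_j^2(L_j+1)\lesssim\log n .
\end{equation}
At the end of level $j$, let $A_j=\{k:\abs{f_k^P}>3\lambda_j\}$. Then
\begin{equation}\label{eq:levels}
\{k:\abs{\hat g_k}>5\lambda_j\}\subset A_j\subset\{k:\abs{\hat g_k}>\lambda_j\}.
\end{equation}
The set $A_j$ is determined by $j$ and a list of $L_j$ triples (level, $k$, $\omega$). At most $J(4nJ)^L\le n^{4(L+1)}$ sets are described by lists of length $L$.

\textbf{Step II.} For a fixed set $A$, let $q(A)=\sum_{k\in A}q_k$. We have $\E e^{-\abs{A\cap\Omega}}\le e^{-q(A)/2}$. By Markov's inequality, the bound
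\[
q(A)\le2\abs{A\cap\Omega}+30(L+1)\log n
\]
fails with probability at most $n^{-15(L+1)}$. Outside an event of probability $\sum_{L\ge0}n^{-11(L+1)}\le n^{-10}$, it therefore holds for all $L$ and all sets described by lists of length $L$. This event does not depend on $g$.

For $0\le b\le1/2$ we have
\[
b^2\le100\sum_{j=1}^J\lambda_j^2\one_{b>5\lambda_j}+25\lambda_J^2,\qquad\sum_{j=1}^J\lambda_j^2\one_{b>\lambda_j}\le\tfrac43b^2 .
\]
Using these with $b=\abs{\hat g_k}$, together with \eqref{eq:levels} and $n\lambda_J^2\le1$, we get
\[
\sum_kq_k\abs{\hat g_k}^2\lesssim1+\sum_j\lambda_j^2q(A_j)\lesssim1+\sum_{k\in\Omega}\abs{\hat g_k}^2+\log(n)\sum_j\lambda_j^2(L_j+1).
\]
The lemma now follows from \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:masks}]
Take $C=2C_0$. If $M\ge n$, then all frequencies are sampled at every step and there is nothing to prove. So assume $M<n$, which implies $2K^2m\le n$.

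Let $g_t=Bh_t$, let $b_{t,k}=\abs{\hat g_{t,k}}^2\in[0,1]$, and let $\beta_t=\sum_k\pi_k^tb_{t,k}$. For every $k$,
\[
1\ge\pi_k^{T+1}=\frac1n\prod_{t=1}^T\frac{1+b_{t,k}}{1+\beta_t}.
\]
Since $b/2\le\log(1+b)\le b$ on $[0,1]$, this gives $\sum_tb_{t,k}\le2\log n+2\sum_t\beta_t$. We sum over $k\in\Omega$ and use the definition of $\cF_K$, to obtain
\begin{equation}\label{eq:mw}
\E\sum_t\nm{g_t}_1^2\le T\cF_K(\Omega)+2K^2m\log n+2K^2m\sum_t\E\beta_t .
\end{equation}
Let $q^t=\min\{1,M\pi^t\}$. The vector $\hat g_t$ vanishes on $\Omega_t$, and in particular wherever $M\pi_k^t\ge1$. Hence $M\beta_t=\sum_kq_k^tb_{t,k}$. Apply Lemma \ref{lem:lower} conditionally on the earlier steps, and use $\beta_t\le1$ on the exceptional event. This gives
\[
2K^2m\,\E\beta_t\le\frac{2C_0K^2m\log^2n}{M}\,\E\nm{g_t}_1^2+2K^2m\,n^{-10}\le\epsilon\,\E\nm{g_t}_1^2+n^{-9}.
\]
Substituting into \eqref{eq:mw} proves the theorem.
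\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tv}]
Let $L=Cs\log^2n$. The bound on $\abs p$ follows from $\sum_{k\ne0}\abs k^{-2}\lesssim\log n$. The symbol of $D_j$ has modulus between $4\abs{k_j}$ and $2\pi\abs{k_j}$. Apply Lemma \ref{lem:lower} to $D_1h$ and $D_2h$, with the density $p$ restricted to $\abs k^2>L$, where $\abs k^2=L/p_k$. All other frequencies have $p_k=1$. So, with probability at least $1-n^{-10}$, all $h$ satisfy
\begin{equation}\label{eq:sobolev}
\nm{h}_2^2\le C_1\nm{\hat h}_{\Omega,p}^2+C_1\frac{\log^2n}{L}\nm{h}_{TV}^2
\end{equation}
for a numerical constant $C_1$. For $h\in H_x$ and any set of pixels $\Delta$, the triangle inequality gives
\begin{equation}\label{eq:cone}
\nm{h}_{TV}\le2\nm{\,\abs{Dh}\one_\Delta}_1+2\nm{\,\abs{Dx}\one_{\Delta^c}}_1 .
\end{equation}
If $\abs\Delta=s$, then $\nm{\,\abs{Dh}\one_\Delta}_1\le\sqrt{s/n}\,\nm{\,\abs{Dh}\,}_2\le\sqrt{8s}\,\nm{h}_2$, because $n=N^2$. Thus $\nm{h}_{TV}^2\le64s\nm{h}_2^2+8\sigma_s(x)^2$. With $C=128C_1$, inequality \eqref{eq:sobolev} gives $\nm{h}_2^2\le2C_1\nm{\hat h}_{\Omega,p}^2+\sigma_s(x)^2/s$. Take $K_0^2=2C_1$, and use $\Gamma\le1$ on the exceptional event.
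\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $r=\lfloor K^2m/4\rfloor$, so that $r\ge4m$ and $r\ge K^2m/5$. Fix $U\subset\Lambda$ with $\abs U=r$. For $A\subset U$ with $\abs A=m$, let $\cC_A$ be the set of $z\in\bbC^n$ such that $\hat z$ is real, vanishes outside $U$, and satisfies
\[
0\le\hat z_k\le\min\Big\{\frac1{\sqrt r},\ \frac2m\sum_{j\in A}\hat z_j,\ \frac4{3r}\sum_{j\in U}\hat z_j\Big\}\qquad(k\in U).
\]
This is a compact convex subset of the unit ball, and it contains $0$. The regularizer indexed by $A$ equals $-\sum_k\hat z_k$ on $\cC_A$ and $+\infty$ elsewhere. Let $\mu$ be the point mass at $x=0$. The set $H_0$, on which the regularizer is at most its value at $0$, is $\cC_A$.

For $h\in\cC_A$, the Cauchy--Schwarz inequality gives
\[
\nm{h}_2^2\le r\Big(\frac2m\sum_{j\in A}\hat h_j\Big)^2\le\frac{4r}m\sum_{j\in A}\hat h_j^2\le K^2\sum_{j\in A}\hat h_j^2 .
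\]
So $p=\one_A$ has $\cE_K(p)=0$, which proves (i).

Next, consider the reconstruction from a mask $S$, whose data are zero. There are three cases.
\begin{itemize}
\item If $\abs{S\cap U}>r/4$, then a feasible $\hat z$ has fewer than $3r/4$ nonzero entries. The third constraint, applied to its largest entry, forces $z=0$.
\item If $\abs{S\cap U}\le r/4$ and $\abs{S\cap A}\le m/2$, then $\hat z=r^{-1/2}\one_{U\setminus S}$ is feasible. It is the unique minimizer, and $\cR(S)\ge3/4$.
\item If $\abs{S\cap U}\le r/4$ and $\abs{S\cap A}>m/2$, we call $S$ \emph{revealing}.
\end{itemize}
Choose $A$ uniformly at random. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, a fixed mask is revealing with probability at most $e^{-2m(1/4)^2}=e^{-m/8}$.

Run the procedure with the answers $z=0$ when $\abs{S\cap U}>r/4$ and $\hat z=r^{-1/2}\one_{U\setminus S}$ otherwise. This run is independent of $A$. With probability at least $1-(T+1)e^{-m/8}$, none of its $T$ queries is revealing, and neither is its output. On this event it coincides with the true run, and the output has $\abs S>r/4\ge K^2m/20$ or $\cR(S)\ge3/4$. This probability bound holds on average over $A$, so it holds for some $A$. This proves (ii). \qed

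\section{Concluding remarks}

The structure of the images enters the choice of samples through the power spectrum of the reconstruction error. Sampling according to this spectrum matches the certified error of every variable density scheme, at a cost in samples that depends only on the stability constant and the tolerance $\epsilon$. A multiplicative version does the same for arbitrary $\ell^1$-stable masks, with a further factor $\log^2n$.

The results have three limitations. First, the actual error of our patterns is compared with the \emph{certified} error of the competitor, which may exceed the competitor's actual error. Theorem \ref{thm:sharp} shows that some restriction of this kind is necessary for general convex regularizers, but we do not know whether it is necessary for total variation. Second, we do not know whether the factor $\log^2n$ in Theorem \ref{thm:masks} can be reduced. Third, equation \eqref{eq:balanced} determines the density only implicitly, and we have not tested the rules numerically. It would be of interest to solve this equation explicitly for specific models of edges.

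\end{document}
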